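\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\med}{\mathsf{Med}}
\newcommand{\tree}{\mathsf{Tree}}
\newcommand{\pen}{\mathsf{Pen}}
\newcommand{\eps}{\epsilon}

\title{Locating Depots at the $k$-Median Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-LocVRP one places $k$ depots in a metric space and serves given demands from them by vehicles of capacity
$Q$, minimizing the distance traveled. G{\o}rtz and Nagarajan obtained a ratio of $12+\eps$ for this problem,
through a $(3+\eps)$-approximation for \emph{$k$ median forest}, whose objective is a $k$-median cost plus a
spanning forest cost. We give randomized algorithms with ratio $4+\frac4e+\eps\approx5.472$ for $k$-LocVRP and
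$1+\frac2e+\eps\approx1.736$ for $k$ median forest. The second result allows a prescribed set of candidate centers,
and in that setting it is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

For routing, we replace the forest cost by a linear function of the depot set, which can be rounded without loss.
For $k$ median forest, we show that the iterative rounding recently developed for $k$-median loses only a factor
$1+\ln2$ on the forest. Both algorithms meet the bound of $k$ centers by rounding a linear program that is confined
to a neighborhood of a local optimum.
\end{abstract}

\section{Introduction}

The position of a depot affects a delivery plan in two ways. Full loads must travel from the depot to the
customers, which favors the sites that a $k$-median solution would choose. Every customer must also be visited,
however small its demand, which favors sites that shorten a spanning forest. A good location-routing algorithm has
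to control both costs with one set of depots.

An instance of \emph{$k$-location capacitated vehicle routing} ($k$-LocVRP) has a metric $(V,d)$ on $n$ vertices,
a capacity $Q$, a bound $k$, and a set $U\subseteq V$ of customers with demands $0\le q_u\le Q$. A solution places
$k$ depots at vertices, each with one vehicle. A vehicle may make many trips. Every trip begins and ends at that
vehicle's depot and delivers at most $Q$ units. Each customer must be visited and receive its whole demand on one
trip, and the total length is to be minimized.

G{\o}rtz and Nagarajan~\cite{GN} approached this problem through \emph{$k$ median forest}. Given weights $w_u\ge0$
and a parameter $\rho\ge0$, this asks for a set $S$ of $k$ centers minimizing $\med(S)+\rho\cdot\tree(S)$, where
\[
\med(S)=\sum_{u\in V}w_u\,d(u,S),\qquad \tree(S)=d\big(\mathrm{MST}(V/S)\big),
\]
and $V/S$ is the metric with $S$ contracted. We also allow the input to restrict the centers to a set
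$F\subseteq V$ of candidates; in~\cite{GN}, $F=V$. All data are rational. Distinct vertices are at positive
distance, which can be arranged by adding a tiny amount to every distance. We write $x_+=\max\{x,0\}$ and
$\beta=1+\frac2e$.

\subsection{Our Results}

Our algorithms are randomized. For each constant $\eps>0$ they run in polynomial time, always return a feasible
solution, and achieve the stated ratio with high probability.

\begin{theorem}\label{th:vrp}
$k$-LocVRP can be approximated within $4+\frac4e+\eps$.
\end{theorem}

To our knowledge the best previous ratio was $12+\eps$~\cite{GN}. As there, the guarantee holds even against an
optimum that may split deliveries. We also improve the ratio $3+\eps$ of~\cite{GN} for the intermediate problem.

\begin{theorem}\label{th:kmf}
$k$ median forest, with any candidate set, can be approximated within $1+\frac2e+\eps$.
\end{theorem}

The case $\rho=0$ is $k$-median with candidate centers, for which every constant ratio below $\beta$ is
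NP-hard~\cite{Feige,JMS}. So Theorem~\ref{th:kmf} determines the approximation threshold of $k$ median forest with
candidates. We do not determine the threshold of $k$-LocVRP, nor that of the special case $F=V$, which is open for
$k$-median too.

Inserting Theorem~\ref{th:kmf} into the factor-four reduction of~\cite{GN} would give $4\beta\approx6.943$. To
reach $2\beta+2$, Section~\ref{sec:red} gives a different reduction, in which the forest is replaced by
\emph{penalties}: each vertex $v$ that is not a center pays a number $p_v\ge0$. Put
$\pen(S)=\sum_{v\notin S}p_v$. Both theorems come from the next one, whose point is that penalties are not
multiplied by $\beta$.

\begin{theorem}\label{th:main}
One can compute $S\subseteq F$ with $|S|=k$ such that, with high probability, for every $O\subseteq F$ with
$1\le|O|\le k$,
\[
\med(S)+\rho\,\tree(S)+\pen(S)\le(1+\eps)\big[\beta\,\med(O)+\beta\rho\,\tree(O)+\pen(O)\big].
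\]
\end{theorem}

Theorem~\ref{th:kmf} is the case $p=0$. The proof has two parts. Section~\ref{sec:round} rounds a fractional
solution $y$ while controlling all three costs, with a surplus of centers that is sublinear in
$\sum_iy_i(1-y_i)$. Section~\ref{sec:budget} finds a fractional solution with enough unused budget to absorb this
surplus.

\subsection{Related Work}

When the depots are given, the lower bounds of Haimovich and Rinnooy Kan~\cite{HK} lead to a
$4$-approximation~\cite{LSL,HKM}. Zhao and Xiao~\cite{ZX} recently improved this to $3.792$. Harks, K\"onig and
Matuschke~\cite{HKM} treat depots with opening costs and no cardinality bound. For the version of $k$ median forest
with two unrelated metrics, which we do not consider, see~\cite{GN,Swamy}.

For $k$-median, the ratio $3+\eps$ of local search~\cite{Arya} was first beaten by Li and Svensson~\cite{LS}, and
$2+\eps$ was reached in~\cite{CGLSS}. Byrka et al.~\cite{BGH} matched $2+\eps$ by an iterative randomized rounding.
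A preprint of OpenAI~\cite{OAI} refined that rounding to obtain $\beta+\eps$. Hajiaghayi, Mahdian and
Mirrokni~\cite{HMM} gave a simpler version, which opens one center at a time, for facility location with no
cardinality bound.

We rely heavily on these three papers. The removal coefficients, the client potential and its one-step analysis
(Claim~\ref{cl:ideal}) follow the presentation in~\cite{HMM} of ideas from~\cite{OAI}. Lemma~\ref{lem:compare} is a
form of the comparison inequality of~\cite{OAI}; we prove the form we need in the appendix. Special treatment of
centers that remove much mass goes back to~\cite{BGH}. Section~\ref{sec:budget} adapts the isolated pairs and the
deletion argument of Cohen-Addad, Klein and Mathieu~\cite{CKM}. What we add is the reduction to penalties, the
bound on the forest, and a way of meeting the budget that preserves both.

\section{Reducing $k$-LocVRP to $k$ median with penalties}\label{sec:red}

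Let $\opt$ be the optimal cost when deliveries may be split. If $q(U)\le Q$ then capacity plays no role, and
doubling a cheapest forest on $U$ with at most $k$ trees costs at most $2\,\opt$. So assume $q(U)>Q$.

Fix an order on $U$, and call the first customer of a set its \emph{leader}. For $\tau\ge0$, join two customers if
their distance is at most $\tau$. A component $C$ of this graph is \emph{small} if $q(C)\le Q$. For $u\in U$ define
\[
w_u=\frac{2q_u}{Q},\qquad
p_u=\int_0^\infty\mathbf 1[u\text{ is the leader of a small component at threshold }\tau]\,d\tau,
\]
and let $w$ and $p$ vanish outside $U$. The penalties are finite because $q(U)>Q$, and Kruskal's algorithm computes
them. If $\nu_S(\tau)$ counts the small components whose leader is not in $S$, then
$\pen(S)=\int_0^\infty\nu_S(\tau)\,d\tau$.

\begin{lemma}\label{lem:lower}
Some set $O$ of at most $k$ vertices has $\med(O)\le\opt$ and $\pen(O)\le\opt$.
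\end{lemma}
\begin{proof}
The trips of an optimal solution form a multigraph with even degrees. Call a connected component of it a
\emph{district} if it contains a customer. Every district contains a depot. In each district of total demand at
most $Q$, replace the depots by a single one at the leader, and serve the district by one Euler tour. Neither the
cost nor the number of depots increases. Let $O$ be the new set of depots. A trip that visits $u$ has length at
least $2d(u,O)$ and delivers at most $Q$ units, so $\med(O)\le\opt$.

Shortcut each district to a cycle on its customers. Let $C$ be a small component at threshold $\tau$ with leader
$u\notin O$. If all customers in the district of $u$ belonged to $C$, that district would have demand at most $Q$
and leader $u$, forcing $u\in O$. So at least two cycle edges leave $C$, and each is longer than $\tau$. An edge
leaves at most two components. Hence $\nu_O(\tau)$ is at most the number of cycle edges longer than $\tau$, and
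integration gives $\pen(O)\le\opt$.
\end{proof}

The converse combines a greedy forest, in the style of~\cite{IKK}, with the usual tree splitting
(see~\cite{HKM}). The observation is that a tree of demand more than $Q$ need not contain a depot.

\begin{lemma}\label{lem:upper}
Given a nonempty set $S$ of depots, one can compute an unsplit solution of cost at most $2\,\med(S)+2\,\pen(S)$.
\end{lemma}
\begin{proof}
Call a tree \emph{needy} if it avoids $S$ and has demand at most $Q$. Start from the empty forest on $U$, and scan
the edges of a minimum spanning tree of $U$ by increasing length. Accept an edge if at least one of the two trees
it joins is needy. Each accepted edge lowers the number of needy trees. Subtrees of needy trees are needy, so no
edge incident to a needy tree has been rejected. Thus, once the edges of length at most $\tau$ are scanned, each
needy tree spans an entire small component, whose leader is not in $S$. It follows that at most $\nu_S(\tau)$
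accepted edges are longer than $\tau$. So the final forest has length at most $\pen(S)$, and it has no needy tree.

Root each tree $T$ of the forest at a vertex $r$ closest to $S$. While $T$ has unserved demand above $Q$, take a
lowest vertex $v$ whose subtree does. That subtree consists of \emph{items} of demand at most $Q$: the customer $v$
if it is unserved, and each child subtree with its edge to $v$. Choose items of total demand in $(Q/2,Q]$, either
one large item or small items added greedily. Make their unserved customers a group, and delete their edges. The
customers left at the end form a last group $G_0$, together with the remaining tree, which contains $r$. The groups
now have edge-disjoint subtrees. Serve a group $G$ by doubling its subtree and a shortest link, of length $h_G$,
from that subtree to $S$.

It remains to pay $2h_G$ for each group from the budgets $2\sum_{u\in G}w_ud(u,S)\ge\frac{4q(G)}Qh_G$. A group
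$G\ne G_0$ pays for itself and has a surplus of at least $(\frac{4q(G)}Q-2)\,d(r,S)$. The last group needs
$2d(r,S)$, which is zero if $T$ meets $S$. Otherwise $q(T)>Q$, and the group $G$ formed just before $G_0$ has
$q(G)+q(G_0)>Q$. Then the surplus of $G$ and the budget of $G_0$ add up to at least $2d(r,S)$.
\end{proof}

Apply Theorem~\ref{th:main} with $F=V$ and $\rho=0$. By the two lemmas, the resulting routes cost at most
$2(1+\eps)(\beta+1)\,\opt$. This proves Theorem~\ref{th:vrp}.

\section{Iterative rounding for $k$ median forest}\label{sec:round}

Let $\mathcal C_\tau$ be the set of components of the graph on $V$ formed by the edges of length at most $\tau$.
The number of edges of $\mathrm{MST}(V/S)$ longer than $\tau$ equals the number of members of $\mathcal C_\tau$
that avoid $S$. The three costs therefore extend to vectors $y\in[0,1]^V$ with $y(V)\ge1$ as follows:
\begin{gather*}
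\med(y)=\sum_uw_u\min\Big\{\sum_ix_id(u,i):0\le x\le y,\ x(V)=1\Big\},\\
\tree(y)=\int_0^\infty\sum_{C\in\mathcal C_\tau}(1-y(C))_+\,d\tau,\qquad \pen(y)=\sum_vp_v(1-y_v).
\end{gather*}
Fewer than $2n$ distinct components occur, so a nonnegative combination of these functions can be minimized by
linear programming. Let $\sigma(y)=\sum_iy_i(1-y_i)$.

\begin{theorem}\label{th:round}
Let $1/\eta\ge16$ be an integer. In expected time polynomial in the input size and $1/\eta$, one can round $y$ to
a nonempty random subset $S$ of its support such that:
\begin{enumerate}
\item[(a)] $\Pr[i\in S]\ge y_i$ for all $i$, and hence $\E\,\pen(S)\le\pen(y)$;
\item[(b)] $\E\,(|S|-y(V))_+=O\big(1+(\sigma(y)/\eta)^{2/3}\big)$;
\item[(c)] $\E\,\tree(S)\le(1+\ln2)\,\tree(y)$;
\item[(d)] $\E\,\med(S)\le(\beta+O(\eta))\,\med(y)$.
\end{enumerate}
\end{theorem}

All constants hidden in $O(\cdot)$ are absolute. For $s\in[0,1]$ define
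\[
A(s)=3-2\int_0^1e^{-st}\,dt,\qquad P(s)=\tfrac12A'(s)=\int_0^1te^{-st}\,dt.
\]
The function $A$ is concave, $A(0)=1$, $A(1)=\beta$, and $1-\frac2e\le P(s)\le\frac12$. From
$sA(s)=3s-2+2e^{-s}$ we get
\begin{equation}\label{eq:ode}
(1+s)A(s)+sA'(s)=1+3s.
\end{equation}

\paragraph{The algorithm.}
Let $N=n^2/\eta$ and $\Delta=1+\lceil(\sigma(y)/\eta)^{1/3}\rceil$. Start with $z=y$, $S=\emptyset$ and $s=1$. Only
vertices with $z_i>0$ take part in a step. While $z(V)\ge1$, perform the following step.
\begin{enumerate}
\item Take a multiple $\hat P$ of $\eta/2$ in $[P(s)-\eta,P(s)]$. For each $i$ choose $r_i>0$ such that
\begin{equation}\label{eq:kernel}
f_{hi}=\min\Big\{1,\frac{(1-d(h,i)/r_i)_+}{\hat P}\Big\}\qquad\text{satisfies}\qquad\sum_hz_hf_{hi}=1.
\end{equation}
\item Let $M_h=\sum_{i\ne h}z_if_{hi}$ and $\lambda_h=\max\{1,M_h/\Delta\}$. At most one vertex \emph{fires}, and
it is $h$ with probability $\lambda_hz_h/N$.
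\item Suppose $h$ fires. Independently for each $i$, round $f_{hi}/\lambda_h$ up or down to an adjacent multiple
$\xi_i$ of $\eta$, preserving the mean, and multiply $z_i$ by $1-\xi_i$. Then add $h$ to $S$ and set $z_h=0$.
\item Multiply $s$ by $1-1/N$.
\end{enumerate}
When $z(V)<1$, make a \emph{final draw}: add at most one more vertex to $S$, choosing $h$ with probability $z_h$.

The sum in~\eqref{eq:kernel} is continuous and piecewise linear in $1/r_i$. It equals $z_i$ for small $r_i$ and
$z(V)$ for large $r_i$, so a rational $r_i$ can be found. Note that $f_{ii}=1$. As $1\le\lambda_h\le n$, a step has
a firing with probability between $1/N$ and $\eta$. There are at most $n$ firings, so the expected number of steps
is at most $nN$. Each firing adds $O(\log(1/\eta))$ bits to each $z_i$.

The factor $\lambda_h$ makes a vertex that would remove much mass fire more often and remove less. It does not
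change the expected amount that $h$ removes from any other vertex.

\subsection{Penalties and the number of centers}

Define the \emph{deficit} of $i$ as $0$ if $i\in S$ and $1-z_i$ otherwise. In a step, the firing of $i$ lowers its
expected deficit by $\lambda_iz_i(1-z_i)/N$. By~\eqref{eq:kernel}, other firings raise it by $z_i(1-z_i)/N$. So the
deficit is a nonnegative supermartingale. After the loop it equals the conditional probability that $i$ ends
outside $S$. This proves~(a).

Let $Z$ be the total mass that firing vertices remove from \emph{other} vertices. When $i$ loses mass in this way,
its deficit becomes at least $\eta$. By the maximal inequality, this ever happens with probability at most
$(1-y_i)/\eta$. Since $i$ can lose at most $y_i$,
\[
\E Z\le\sigma(y)/\eta.
\]
Let $H$ count the firings with $\lambda_h>1$, and let $G$ be the sum of $1-z_h$ over the remaining firings, with
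$z_h$ taken just before the firing. The values $z_h$ of all firing vertices add up to at most $y(V)-Z$. Therefore
\[
|S|\le y(V)+(G-Z)+H+1.
\]
A firing counted by $H$ adds $\Delta$ to $Z$ in expectation, so $\E H\le\E Z/\Delta$.

In a step, the expected increment of $Z$ is $\sum_iz_i(1-z_i)/N$, and that of $G$ is no larger. Thus $G-Z$ is a
supermartingale and $\E G\le\E Z$. Increments of $G$ lie in $[0,1]$. Given the firing vertex, the increment of $Z$
is a sum of independent $[0,1]$ variables with total mean at most $\Delta$, so its second moment is at most
$\Delta+1$ times its mean. The martingale part of $G-Z$ thus has variance at most $(\Delta+2)\E Z$, and
\[
\E(|S|-y(V))_+\le\sqrt{(\Delta+2)\E Z}+\E Z/\Delta+1.
\]
This proves~(b).

\subsection{The forest}

Let $\omega(t)=\min\{1,(2t-1)_+\}$. For a vector $x$ put $W_\tau(x)=\sum_{i,j}x_ix_j\,\omega(d(i,j)/\tau)$, summed
over ordered pairs.

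\begin{claim}\label{cl:miss}
Let $\tau>0$ and $C\in\mathcal C_\tau$. If $0\le x\le y$ is supported on $C$ and $x(C)\le1$, then
$\Pr[S\cap C=\emptyset]\le1-x(C)+W_\tau(x)$.
\end{claim}
\begin{proof}
Scale each $x_i$ along with $z_i$, and write $m=x(C)$ and $W=W_\tau(x)$ for the current values. Consider the two
quantities $1-m$ and $W$, both replaced by zero once $S$ meets $C$. We show that their sum is a supermartingale.
This suffices, because the final draw misses $C$ with probability at most $1-m$.

Suppose $S$ avoids $C$. If $h$ fires, the term of $(i,j)$ in $W$ loses at least a fraction $f_{hi}/\lambda_h$ in
expectation. By~\eqref{eq:kernel}, the second quantity drops by at least $W/N$ in expectation.

Firings inside $C$ lower the first quantity by at least $m(1-m)/N$ in expectation. Firings outside raise it by
$\frac1N\sum_ix_i\sum_{h\notin C}z_hf_{hi}$. If the inner sum is positive then $r_i>\tau$. Since
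$\hat P\le\frac12$, this gives $1-f_{ji}\le\omega(d(i,j)/\tau)$ for all $j$, and so
\[
\sum_{h\notin C}z_hf_{hi}\le1-\sum_jx_jf_{ji}\le1-m+\sum_jx_j\,\omega(d(i,j)/\tau).
\]
The expected rise is therefore at most $(m(1-m)+W)/N$.
\end{proof}

Run Kruskal's algorithm on $V$, one edge at a time, and let $T$ be its tree. Call each component that appears a
\emph{cluster}. A cluster $C$ is \emph{light} if $y(C)<1$, and \emph{heavy} otherwise. For a maximal light cluster
$I$, let $\tau_I$ be the length of the edge that merges it into a larger cluster. For $\tau<\tau_I$, the number of
components inside $I$ is one more than the number of edges of $T[I]$ longer than $\tau$. Summing over the maximal
light clusters,
\begin{equation}\label{eq:treelp}
\tree(y)=\sum_I\big[d(T[I])+(1-y(I))\,\tau_I\big].
\end{equation}

A \emph{core} is a minimal heavy cluster. Cores are disjoint, and we give each a vector $x\le y$ of mass one. A
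singleton core takes $x=y$ on its vertex, and has $W_\tau(x)=0$. Any other core is the union of two maximal light
clusters $I,J$, joined by a \emph{bridge} of length $\tau_I=\tau_J$. Name them so that $a=y(I)\ge b=y(J)$. Take
$x=y$ on $I$ and $x=\frac{1-a}b\,y$ on $J$.

Apply Claim~\ref{cl:miss} to every $C\in\mathcal C_\tau$. If $C$ is light, use the restriction of $y$. If it is
heavy, use the vector of one core inside it. Then $\E\,\tree(S)-\tree(y)$ is at most the integral of all the terms
$W_\tau$. We have
\[
\int_0^\infty\omega(d(i,j)/\tau)\,d\tau=2\ln2\cdot d(i,j).
\]
So an ordered pair inside a maximal light cluster contributes at most $2\ln2\cdot y_iy_jd(i,j)$. A pair on opposite
sides of a bridge has $d(i,j)\ge\tau_I$ and occurs only for $\tau\ge\tau_I$. It contributes at most
$x_ix_j(2\ln2\cdot d(i,j)-\tau_I)$. No other pairs occur. Bound each $d(i,j)$ by the length of its path in $T$, and
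collect the terms edge by edge.

Take an edge of a maximal light cluster. It cuts off a part of that cluster, of $y$-mass $t$ say; within a core,
take the part away from the bridge. The total weight of the pairs whose path uses this edge is at most
\[
\begin{array}{ll}
2t(1-t)&\text{if the cluster is not in a core},\\[2pt]
2t(a-t)+2t(1-a)&\text{on side $I$ of a core},\\[2pt]
2t(b-t)+2t\,a(1-a)/b&\text{on side $J$ of a core}.
\end{array}
\]
Since $1-a\le b\le a$, we have $a(1-a)\le b(1-b)$. So each expression is at most $2t(1-t)\le\frac12$, and the edge
is charged at most $\ln2$ times its length. A bridge is charged
\[
2a(1-a)(2\ln2-1)\,\tau_I\le\ln2\cdot\big[(1-a)+(1-b)\big]\tau_I.
\]
Comparison with~\eqref{eq:treelp} proves~(c).

\subsection{The median cost}

Fix a vertex $u$ and write $d_i=d(u,i)$. For the analysis we maintain a vector $0\le x\le z$, initially an optimal
assignment of $u$ in $\med(y)$. Put $m=x(V)$ and $D=\sum_ix_id_i$. Let $b=d(u,S)$, taken to be the diameter of $V$
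while $S$ is empty. The potential of~\cite{OAI,HMM} is
\[
\phi(x,b)=a(s,m)\,D+(1-m)\,b,\qquad\text{where } a(s,m)=A(s)+A'(s)(m-s).
\]
Concavity and $0\le A'\le1$ give $1\le a(s,m)\le2$. Initially $\phi=\beta D$. After the loop, the final draw leaves
$u$ at expected distance at most $D+(1-m)b\le\phi$ from $S$. So we must show that $\phi$ barely grows in
expectation. We use the following inequality, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:compare}
Let $s,m\in(0,1]$, $P=P(s)$, $\alpha=a(s,m)-1$ and $\mu=2Pm$. Let $i,h$ be independent indices with a common finite
distribution. Suppose that $X_i,R_i\ge0$, $\E X_i=1$, $\gamma_i\in[1-P,1]$, $f_{hi}\in[0,1]$, and
\begin{equation}\label{eq:adm}
(1-Pf_{hi})R_i\le X_i+X_h\qquad\text{whenever }f_{hi}<1.
\end{equation}
Define
\begin{align*}
\mathcal E_i=\E_h\Big[&\gamma_i\big((1-f_{hi})R_i-X_i-X_h\big)
+f_{hi}\big(\alpha X_i+\mu-(1-\gamma_i)m(X_i+1)\big)\\
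&-(1-f_{hi})(X_h-2X_i)_+\Big].
\end{align*}
Then $m\cdot\E_i\,\mathcal E_i\le2P(m-s)^2$.
\end{lemma}

We first study an idealized firing of $h$, in which $s$ is fixed and $\xi_i=f_{hi}$. Let $b_h=\min\{b,d_h\}$ and
$x^h_i=x_i(1-f_{hi})$. With probability $x_h/z_h$ we also \emph{prune}, by setting $x^h_i=0$ whenever
$2d_i\ge d_h$.

\begin{claim}\label{cl:ideal}
$\sum_hz_h\big(\E\,\phi(x^h,b_h)-\phi(x,b)\big)\le\big(sA''(s)(m-s)+2\eta\big)D$.
\end{claim}
\begin{proof}
This is clear if $m=0$. Otherwise write $a=a(s,m)$, $P=P(s)$ and $\bar f_i=\sum_hx_hf_{hi}/m$. After pruning, the
potential is at most $d_h-\sum_ix_i(1-f_{hi})(d_h-2d_i)_+$. These outcomes have weights $x_h$, and contribute at
most
\begin{equation}\label{eq:prune}
D-maD-m(1-m)b-\sum_{h,i}x_hx_i(1-f_{hi})(d_h-2d_i)_+.
\end{equation}
Without pruning, $m$ drops by $m_h=\sum_ix_if_{hi}$ and $D$ drops by $D_h=\sum_ix_if_{hi}d_i$. The potential rises
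by at most
\[
m_hb_h-aD_h-2Pm_hD+2Pm_hD_h.
\]
From $2f_{hi}f_{hj}\le f_{hi}^2+f_{hj}^2$ we get $2m_hD_h\le\sum_ix_if_{hi}^2(D+md_i)$. These outcomes have weights
$z_h-x_h$. By~\eqref{eq:kernel}, there are $\gamma_i\in[1-P,1]$ with
\[
\sum_h(z_h-x_h)f_{hi}=1-m\bar f_i,\qquad P\sum_h(z_h-x_h)f_{hi}^2=(1-\gamma_i)(1-m\bar f_i).
\]
If $f_{hi}>0$ then $b_h\le d_i+(1-Pf_{hi}+\eta)r_i$. Hence
\begin{align*}
\sum_h(z_h-x_h)f_{hi}b_h&\le(1-m\bar f_i)\min\{b,\ d_i+(\gamma_i+\eta)r_i\}\\
&\le(1-m)b+m(1-\bar f_i)\big(d_i+(\gamma_i+\eta)r_i\big).
\end{align*}
So the unpruned outcomes contribute at most
\begin{multline}\label{eq:keep}
m(1-m)b+\sum_ix_i\Big[m(1-\bar f_i)\big(d_i+(\gamma_i+\eta)r_i\big)\\
+(1-m\bar f_i)\big((1-\gamma_i)(D+md_i)-ad_i-2PD\big)\Big].
\end{multline}

If $D=0$, then $x$ is supported on $u$ and $\bar f_u=1$, so \eqref{eq:prune} and~\eqref{eq:keep} add up to zero.
Otherwise draw indices from the distribution $x/m$, and put $X_i=md_i/D$ and $R_i=mr_i/D$. If $f_{hi}<1$ then
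$(1-Pf_{hi})r_i\le d(h,i)\le d_i+d_h$, which is~\eqref{eq:adm}. In particular $(1-\bar f_i)R_i\le X_i+1$, so the
terms containing $\eta$ total at most $2\eta D$. Using $\E X_i=1$, the other terms of \eqref{eq:prune}
and~\eqref{eq:keep} add up to
\[
\big[1+3m-(1+m)a-2Pm\big]D+mD\cdot\E_i\,\mathcal E_i.
\]
By~\eqref{eq:ode} and its derivative, the bracket equals $sA''(s)(m-s)-2P(m-s)^2$. Now apply
Lemma~\ref{lem:compare}.
\end{proof}

In a real firing of $h$, choose $x^h$ as above and put $\bar x=x-(x-x^h)/\lambda_h$. Both $m$ and $D$ decrease
linearly along the segment from $x$ to $x^h$, so $\phi$ is convex on it. As $b_h\le b$,
\[
\phi(\bar x,b_h)-\phi(x,b)\le\big(\phi(x^h,b_h)-\phi(x,b)\big)/\lambda_h.
\]
Set $x'_i=\bar x_i(1-\xi_i)/(1-f_{hi}/\lambda_h)$, with $0/0=0$. Then $x_i'\le x_i(1-\xi_i)$. Given $h$ and $x^h$,
these coordinates are independent, with means $\bar x_i$ and variances at most $\eta x_if_{hi}/\lambda_h$.
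Consequently
\[
\E\,\phi(x',b_h)\le\phi(\bar x,b_h)+\eta\sum_ix_id_if_{hi}/\lambda_h.
\]
Finally set $x'_h=0$. This does not raise $\phi$, since $b_h\le d_h$ and $a\ge1$. Weighting by the firing
probabilities, we find that parts 1--3 of a step raise $\phi$ by at most $(sA''(s)(m-s)+3\eta)D/N$ in expectation.

Let $m',D'$ be the new values. Part 4 changes $\phi$ by $-sA''(s)(m'-s)D'/N+O(D'/N^2)$. Always $D'\le D$, and
$(m',D')=(m,D)$ with probability at least $1-\eta$. So the whole step raises $\phi$ by at most $O(\eta)D/N$ in
expectation. By~\eqref{eq:kernel}, it lowers $D$ by at least $D/N$ in expectation. The total expected rise of
$\phi$ is therefore $O(\eta)$ times the initial value of $D$. This proves~(d), and with it
Theorem~\ref{th:round}.

\section{Opening only $k$ centers}\label{sec:budget}

We now prove Theorem~\ref{th:main}, with $O(\eps)$ in place of $\eps$. Assume that $1/\eps\ge16$ is an integer and
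that $k\ge2$; the case $k=1$ is solved by enumeration. Fix a rational $\beta'\in[\beta,\beta+\eps]$, and put
\[
\Phi=\med+\rho\,\tree+\pen,\qquad\Psi=\beta'(\med+\rho\,\tree)+\pen.
\]
Then $\Phi\le\Psi\le2\Phi$, and adding centers raises neither function. Let $O$ be a set of $k$ candidates
minimizing $\Psi$. Let $L$ be a set of $k$ candidates that is \emph{locally optimal}, meaning that no single swap
lowers $\Psi$ by more than $\eps\Psi(L)/k$.

The next lemma says that if a good solution has to differ from $L$ in many centers, then it can also leave a
proportional part of the budget unused.

\begin{lemma}\label{lem:structure}
There are an integer $0\le g\le k$ and a set $O'\subseteq F$ with
\[
|O'|=k-\lfloor\eps^2g\rfloor,\qquad|O'\setminus L|\le2g,\qquad\Psi(O')\le\Psi(O)+O(\eps)\,\Psi(L).
\]
\end{lemma}

We use a standard packing bound.

\begin{claim}\label{cl:pack}
Suppose vertices $v_j$ and radii $t_j$ satisfy $d(v_j,S)\ge t_j$, and $d(v_i,v_j)\ge t_i+t_j$ for $i\ne j$. Then
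$\tree(S)\ge\sum_jt_j$.
\end{claim}
\begin{proof}
The function $(t_j-d(v_j,\cdot))_+$ varies by at least $t_j$ along the forest path from $v_j$ to $S$. Across any
edge, the variations of all these functions add up to at most its length.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
For $o\in O$ let $\Delta_o=d(o,O-o)$ and $\delta_o=d(o,L)$. The open balls $B_o$ of radius $\Delta_o/2$ around the
vertices $o$ are disjoint. Call $o$ \emph{far} if $\delta_o>\eps\Delta_o$, and let $g$ be the number of far
centers. Every other $o$ has a \emph{partner} $\ell_o\in L\cap B_o$ at distance $\delta_o$. Call such an $o$
\emph{clean} if $L\cap B_o=\{\ell_o\}$. Only $g$ members of $L$ are not partners, so at least $k-2g$ centers are
clean.

\paragraph{Moving the clean centers.}
Let $O_1$ be $O$ with every clean center replaced by its partner. Then $|O_1|=k$ and $|O_1\setminus L|\le2g$. We
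show that
\begin{equation}\label{eq:hybrid}
\Psi(O_1)-\Psi(O)+\sum_{o\text{ clean}}\big[\Psi(L-\ell_o+o)-\Psi(L)\big]\le O(\eps)\big(\Psi(O)+\Psi(L)\big).
\end{equation}
The penalties on the left cancel exactly.

Consider the median cost of a vertex $u$. If $d(u,o)\le\Delta_o/8$ for some clean $o$, then $u$ is served by $o$ or
$\ell_o$ in all these solutions, and its terms cancel. Otherwise $\delta_o\le8\eps\,d(u,o)$ for all clean $o$. Then
$d(u,O_1)\le(1+8\eps)d(u,O)$. At most one of the swaps increases the distance of $u$, and by a factor of at most
$1/(1-8\eps)$.

For the forest, consider the indicator that a solution avoids a given $C\in\mathcal C_\tau$. Say that $C$
\emph{splits} a clean $o$ if $o\ne\ell_o$ and $C$ contains exactly one of the two. The terms of this indicator
cancel if $C$ splits no center, and also if $|C\cap(L\cup O)|=1$. In the remaining case they add up to at most $2$,
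which we charge to a center $o$ that $C$ splits. Here $\tau<\delta_o$, and at most two components charge $o$ for
each $\tau$. The total charge to $o$ is thus at most $4\delta_o$.

If $o$ is charged, then some path with edges shorter than $\delta_o$ starts at $o$ or $\ell_o$ and leaves $B_o$.
For each $j=1,\dots,\lfloor1/(8\eps)\rfloor$, this path has a vertex whose distance from $o$ lies in
$[3j\delta_o,(3j+1)\delta_o]$. Give that vertex radius $\delta_o$. Since $(3j+2)\delta_o\le\Delta_o/2$, the
vertices chosen for all charged centers satisfy Claim~\ref{cl:pack} with $S=O$. So the charges total
$O(\eps)\tree(O)$, which proves~\eqref{eq:hybrid}. Local optimality and $\Psi(O)\le\Psi(L)$ now give
$\Psi(O_1)\le\Psi(O)+O(\eps)\Psi(L)$.

\paragraph{Deleting far centers.}
Each far $o$ belongs to $O_1$, and has a \emph{backup} in $O_1-o$ within distance $2\Delta_o$: its nearest neighbor
in $O$, or that neighbor's partner. A graph of out-degree at most one is $3$-colorable. So there is a set $I$ of at
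least $g/3$ far centers whose backups lie outside $I$. Let $W_o$ be the weight served by $o$ in $O_1$. Deleting any
subset of $I$ raises $\Psi$ by at most the sum, over that subset, of
\[
c_o=2\beta'\Delta_o(W_o+\rho)+p_o.
\]
If $u$ is served by a far $o$, then $\eps\Delta_o<d(o,L)\le d(u,O_1)+d(u,L)$. Claim~\ref{cl:pack} gives
$\sum_{o\in I}\eps\Delta_o\le\tree(L)$. Also $\sum_{o\in I}p_o\le\pen(L)$, because $I$ avoids $L$. Hence
$\sum_{o\in I}c_o=O(1/\eps)\Psi(L)$. Obtain $O'$ by deleting from $O_1$ the $\lfloor\eps^2g\rfloor$ members of $I$
with the smallest $c_o$. They account for at most a fraction $3\eps^2$ of this sum.
\end{proof}

\paragraph{The algorithm.}
Given $L$, try every $g\in\{0,\dots,k\}$. Let $g_0$ be a sufficiently large constant times $\eps^{-11}$. If
$g<g_0$, list all sets that satisfy the two cardinality conditions of Lemma~\ref{lem:structure}. There are
$n^{O(g_0)}$ of them, and $O'$ is listed for the correct $g$. If $g\ge g_0$, solve the linear program
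\[
\min\big\{\Psi(y):\ y\in[0,1]^F,\quad y(F)=k-\lfloor\eps^2g\rfloor,\quad y(F\setminus L)\le2g\big\},
\]
and round its solution by Theorem~\ref{th:round} with $\eta=\eps$. Its constraints imply
\[
\sigma(y)\le y(F\setminus L)+(k-y(L))\le5g.
\]
By part~(b) and Markov's inequality,
\[
\Pr[|S|>k]\le\frac{O((g/\eps)^{2/3})}{\eps^2g}\le\frac\eps4.
\]
As $1+\ln2<\beta$, the other three parts give $\E\,\Phi(S)\le(1+O(\eps))\Psi(y)$. For the correct $g$ we have
$\Psi(y)\le\Psi(O')$. Moreover $\Phi(S)\le(1+\eps)\E\,\Phi(S)$ with probability at least $\eps/2$. So one rounding
is both feasible and cheap with probability at least $\eps/4$. Repeat it polynomially many times, abandoning runs
that exceed $8/\eps$ times the bound on the expected running time. Among all sets of size at most $k$ that were
found, keep one minimizing $\Phi$, and pad it to size $k$. With high probability this set satisfies
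\begin{equation}\label{eq:final}
\Phi(S)\le\Psi(O)+O(\eps)\,\Psi(L).
\end{equation}

It remains to obtain a suitable $L$. Start from any $k$ candidates, perform swaps until the set $L$ is locally
optimal, and compute $S$ as above. If $\Psi(S)<\Psi(L)/2$, start again from $S$. Otherwise output $S$. Every swap
or restart multiplies $\Psi$ by at most $1-\eps/k$, so their number is polynomial in the input size. At the end
$\Psi(L)\le2\Psi(S)\le4\Phi(S)$. For small $\eps$, \eqref{eq:final} then gives $\Phi(S)\le(1+O(\eps))\Psi(O)$. This
proves Theorem~\ref{th:main}.

\appendix
\section{Proof of the comparison inequality}\label{app}

We prove Lemma~\ref{lem:compare}. As in~\cite{OAI}, indices with small $X_i$ will pay for the positive terms of the
others.

With the remaining data fixed, $\mathcal E_i$ is nondecreasing in $m$, because $1-\gamma_i\le2P$. So we may assume
$m\ge s$. Put $\delta=2P(m-s)$ and $\bar P=1-P$. Our goal is then $\E_i\,\mathcal E_i\le\delta^2/\mu$.

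\paragraph{Parameters.}
Concavity and $A'\le1$ give $2Ps\le A(s)-1\le s$, and \eqref{eq:ode} gives $A(s)-1=2\bar Ps/(1+s)$. Hence
$P\le\bar P/(1+s)$, and $\bar P-(A(s)-1)=\bar P\frac{1-s}{1+s}\ge\delta/2$. As $\alpha=A(s)-1+\delta$, we obtain
\begin{equation}\label{eq:par}
\mu\le\alpha\le m,\qquad\alpha-\bar P\le\delta/2.
\end{equation}
Define
\[
B=\frac\mu{1+P-\delta/2},\qquad\theta=0.4P-0.028,\qquad\kappa=P(1+m)-(1-\theta)(1-B).
\]
Then $\frac23\mu\le B\le\mu$ and $\theta\le0.172$, and \eqref{eq:par} gives $\mu-(1-\alpha)B\le B$.

Let $\chi(f)=Pf(1-f)/(1-Pf)$. This is convex in $P$. Its maximum over $f\in[0,1]$ is $7-4\sqrt3<0.072$ at
$P=\frac14$, and $3-2\sqrt2<0.172$ at $P=\frac12$. This gives the first of the following bounds; the other two are
immediate:
\begin{equation}\label{eq:chi}
\chi(f)\le\theta,\qquad\chi(f)\le Pf,\qquad\chi(f)\le(P/\bar P)(1-f).
\end{equation}

\begin{claim}\label{cl:kappa}
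$\kappa\le\frac87\delta$.
\end{claim}
\begin{proof}
Put $t=Ps$. The degree-four Taylor bound on the exponential gives
\[
3P+4t=(3+4s)P(s)\le\tfrac32+s-\tfrac{23}{24}s^2+\tfrac25s^3-\tfrac9{80}s^4+\tfrac1{36}s^5.
\]
This polynomial is concave on $[0,1]$. At $s=0.9$ its value is below $1.858$ and its slope lies in $(0,0.011)$. So
$3P+4t\le1.86$. Also $t\le P$ and $0.264\le P\le0.5$.

For fixed $s$, the function $\kappa-\frac87\delta$ is convex in $m$, so we check $m=s$ and $m=1$. At $m=s$, using
$(1-\theta)/(1+P)\le0.73$,
\[
\kappa=P+t+\theta-1+\frac{2t(1-\theta)}{1+P}\le1.4P+2.46t-1.028\le\frac{3.86}7(3P+4t)-1.028<0.
\]
At $m=1$,
\[
\kappa-\tfrac87\delta=\frac{16t-2P}7+\theta-1+\frac{2P(1-\theta)}{1+t}.
\]
This increases with $t$, so substitute $t=0.465-0.75P$. The result is at most
\[
0.035-1.6P+\frac{2P(1.028-0.4P)}{1.465-0.75P}=\frac{0.4P^2-0.31425P+0.051275}{1.465-0.75P}.
\]
The numerator is convex, and it is negative at $P=0.264$ and at $P=0.5$.
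\end{proof}

Call $i$ \emph{low} if $X_i\le B$, and \emph{high} otherwise. Let $\pi$ be the probability of being low. For a
fixed $i$, abbreviate $X=X_i$, $R=R_i$, $\gamma=\gamma_i$, $f=f_{hi}$, $\bar f=\E_hf$ and $K=\alpha X+\mu$.
By~\eqref{eq:par}, $K\le\alpha(X+1)\le m(X+1)$, so
\begin{equation}\label{eq:K}
K-(1-\gamma)m(X+1)\le\gamma K.
\end{equation}

\paragraph{High indices.}
By~\eqref{eq:K}, $\mathcal E_i\le\gamma Z$ for $Z=(1-\bar f)R+\bar fK-(X+1)$. Let $T=\E_h(K-X-X_h)_+$. Since
$X>B$, we have $T\le\E_h(B-X_h)_+$.

If $\bar PR\ge K$, then \eqref{eq:adm} gives $(1-f)R+fK\le\max\{X+X_h,K\}$ for every $h$. Thus $Z\le T$.

If $\bar PR<K$, then $(1-Pf)R\le\max\{X+X_h,K\}$ for every $h$. Thus $(1-P\bar f)R\le X+1+T$, and
\[
Z\le T+(X+1)\,\bar f\Big(\alpha-\frac{\bar P}{1-P\bar f}\Big).
\]
The coefficient of $X+1$ is nonpositive if $\alpha\le\bar P$. Otherwise, by the AM--GM inequality
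and~\eqref{eq:par}, it is at most
\[
\frac{(\sqrt\alpha-\sqrt{\bar P})^2}P\le\frac{\delta^2}{4P(\alpha+3\bar P)}\le\frac{\delta^2}{5\mu}.
\]
The last step uses $\alpha+3\bar P\ge m(2P+3\bar P)\ge\frac52m$. As $\E(X_i+1)=2$, the high indices contribute at
most
\begin{equation}\label{eq:high}
0.4\,\delta^2/\mu+(1-\pi)\,\E_h(B-X_h)_+
\end{equation}
to $\E_i\,\mathcal E_i$.

\paragraph{Low indices.}
We move the second term of~\eqref{eq:high} to the low indices, and show that each of them satisfies
\begin{equation}\label{eq:low}
\mathcal E_i+(1-\pi)(B-X)\le(\kappa-0.55\,\pi\mu)_+.
\end{equation}
By~\eqref{eq:adm}, $(1-f)R\le(1-f+\chi(f))(X+X_h)$. Let $\zeta_h=X_h$ for low $h$, and $\zeta_h=2X$ for high $h$.
Then $(X_h-2X)_+\ge\gamma(X_h-\zeta_h)$. With $Y=K-(1-\gamma)m(X+1)-\gamma X$, the left side of~\eqref{eq:low} is
therefore at most
\begin{equation}\label{eq:affine}
-\gamma+\E_h\big[\gamma\chi(f)(X+X_h)+fY+\gamma(1-f)\zeta_h\big]+(1-\pi)(B-X).
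\end{equation}
For fixed values of the $f$'s and $X_h$'s, this is affine in $X$ and in $\gamma$ separately. It suffices to bound
it for $X\in\{0,B\}$ and $\gamma\in\{\bar P,1\}$.

\emph{Case $X=B$.} By~\eqref{eq:K}, $Y\le\gamma B$. By~\eqref{eq:chi}, the bracket in~\eqref{eq:affine} is at most
$\gamma(B+\theta(B+X_h))$ for low $h$. For high $h$ it is at most $\gamma(2B+\theta(X_h-B))$, since
$2\chi(f)\le f$. So \eqref{eq:affine} is at most $\gamma$ times
\[
B-(1-\theta)(1-B)-\pi B(1-2\theta)\le\kappa-\pi(\mu-2\theta B)\le\kappa-0.55\,\pi\mu.
\]
Here we used $P(1+m)\ge\mu\ge B$.

\emph{Case $X=0$.} Now $Y=\mu$ if $\gamma=1$, and $Y=Pm=\mu/2$ if $\gamma=\bar P$. In both cases
$\gamma(P/\bar P)B\le Y$ and $Y-\gamma\le P(1+m)-1$. By~\eqref{eq:chi}, the bracket is at most
$Y+\gamma\theta(X_h-B)$ for high $h$, and at most $\max\{Y,\gamma B\}+\gamma\theta X_h$ for low $h$. So
\eqref{eq:affine} is at most
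\[
\big[Y-\gamma+B+\gamma\theta(1-B)\big]-\pi\big[B(1-\gamma\theta)-(\gamma B-Y)_+\big].
\]
The first bracket is at most $\kappa$. If $\gamma B\le Y$, the second is at least $\frac23\mu\cdot0.828>0.55\mu$.
Otherwise $\gamma=\bar P$, and the second is at least $\frac12\mu+(P-\theta)B>0.55\mu$. This
proves~\eqref{eq:low}.

Finally $\pi(\kappa-0.55\pi\mu)_+\le\kappa_+^2/(2.2\mu)$. Combining \eqref{eq:high}, \eqref{eq:low} and
Claim~\ref{cl:kappa},
\[
\E_i\,\mathcal E_i\le\Big(0.4+\frac{64}{49\cdot2.2}\Big)\frac{\delta^2}\mu\le\frac{\delta^2}\mu,
\]
which proves Lemma~\ref{lem:compare}.

\end{document}
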